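\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Large minimal cutsets and fibres in the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cutset of the Boolean lattice $2^{[n]}$ is a family that meets every
maximal chain, and a fibre is a family that meets every maximal
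antichain. We prove that a largest minimal cutset omits
$(4+o(1))2^n/n$ sets, and that a largest minimal fibre omits
$\Theta(n)$ sets. The first result determines the error term in a
theorem of F\"uredi, Griggs and Kleitman, who showed that it is
$o(2^n)$. The second solves asymptotically a problem of Lonc and Rival,
for which Duffus, Sands and Winkler gave a construction with
$2^{n-1}+2$ members.
\end{abstract}

\section{The main results}

Let $2^{[n]}$ be the family of all subsets of $[n]=\{1,\ldots,n\}$,
ordered by inclusion. A {\em cutset} is a subfamily that meets every
maximal chain, and a {\em fibre} is a subfamily that meets every maximal
antichain. Equivalently, these are the sets of vertices meeting all
maximal cliques of the comparability graph and of its complement,
respectively. A cutset or a fibre is {\em minimal} if no proper
subfamily has the same property. Let $c(n)$ and $f(n)$ be the largest
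cardinalities of a minimal cutset and of a minimal fibre. Various
extremal problems on these families are studied in
\cite{ADKY,BS,DSW,FGK,LR}.

The sets containing exactly one of the elements $1,2$ form a minimal
cutset, and Lih (see \cite{FGK}) asked whether $c(n)=2^{n-1}$.
F\"uredi, Griggs and Kleitman \cite{FGK} proved in 1989 that in fact
$c(n)=(1-o(1))2^n$. As far as we know, even the order of magnitude of
$2^n-c(n)$ has remained open since then. We determine this difference
asymptotically.

\begin{theo}
\label{t11}
As $n$ tends to infinity,
$$
c(n)=2^n-(4+o(1))\frac{2^n}{n}.
$$
\end{theo}

The sets comparable with $\{1\}$ form a minimal fibre of size
$2^{n-1}+1$, and Lonc and Rival \cite{LR} conjectured that no minimal
fibre is larger. Duffus, Sands and Winkler \cite{DSW} disproved this by
showing that $f(n)\geq 2^{n-1}+2$ for $n\geq 4$, and we know of no
larger example in the literature. It turns out that a minimal fibre can
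contain all but linearly many sets, and that a linear number must be
omitted.

\begin{theo}
\label{t12}
For every $n\geq 10$,
$$
2^n-256(n-7)\leq f(n)\leq 2^n-n+1.
$$
In particular, $f(n)=2^n-\Theta(n)$.
\end{theo}

Call a member of a cutset {\em essential} if some maximal chain meets
the cutset in this member only, and define essential members of a fibre
analogously. All members of a minimal cutset or fibre are essential,
and no essential member is lost in passing from a cutset or fibre to a
minimal one inside it. As in \cite{FGK}, the lower bounds will thus
follow from constructions with many essential members.

Section 2 contains the tools, and Section 3 derives the theorems from
them. The {\em density} of $\cA\subseteq 2^V$ is
$\mu(\cA)=|\cA|/2^{|V|}$. A {\em lower neighbor} of a set $T$ is a set
$T-v$ obtained by deleting one element, and an {\em upper neighbor} is
obtained by adding one. When the ground set is split into parts, we
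identify a subset with the sequence of its intersections with the parts.
Every set is regarded as comparable with itself.

\section{Preliminaries}

We need four lemmas. The first supplies the antichains used for Theorem
\ref{t12}. The other three concern cutsets, and most of the work lies in
the last two.

\begin{lemma}
\label{l21}
Let $H$ be a graph with no isolated vertices on a nonempty set
$V\subseteq[n]$. Then the maximal cliques of $H$, the non-adjacent pairs
of its vertices and the singletons $\{v\}$ with $v\in[n]\setminus V$
together form a maximal antichain of $2^{[n]}$.
\end{lemma}

\begin{definition}
A pair $(\cL,\cU)$ of subfamilies of $2^V$ is {\em separated} if every
member of $\cL$ differs from every member of $\cU$ in at least two
elements. It {\em catches} a set $T$ if $T$ has a lower neighbor in
$\cL$ and an upper neighbor in $\cU$.
\end{definition}

Observe that a separated pair catches no member of $\cL\cup\cU$.

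\begin{lemma}
\label{l22}
On every set of $a\geq 2$ elements there is a separated pair that
catches all but at most a fraction $52/a$ of the subsets.
\end{lemma}

For the next lemma let $V$ be the disjoint union of blocks
$V_1,\ldots,V_N$, each of size $b$, and put $V_E=\bigcup_{d\in E}V_d$
for $E\subseteq[N]$. Given $\eps>0$, call $T\subseteq V$ {\em typical}
if $|T\cap V_d|\geq(1-\eps)b/2$ for all $d$. A family {\em ignores}
$W\subseteq V$ if the membership of $T$ in it depends only on
$T\setminus W$.

\begin{definition}
Let $E\subsetneq[N]$. A random family $\cH\subseteq 2^V$ is a
{\em $p$-cylinder along $E$} if the following hold.
\begin{itemize}
\item
$\cH$ always ignores $V_E$.
\item
For every $d\notin E$ and any distinct sets that agree outside $V_d$,
the events that these sets belong to $\cH$ are mutually independent,
and each has probability $p$.
\end{itemize}
\end{definition}

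\begin{lemma}
\label{l23}
Fix reals $0<\eps<1/10$, $0<p\leq1$, $r\geq\eps^{-2}$ and integers
$N>R\geq2$, and let $b$ be large enough in terms of them. Let $\cS$ be
a family of $(R-1)$-subsets of $[N]$. Let $\cE$ be a family of
$R$-subsets of $[N]$, each containing at least $(1-2\eps)r$ and at most
$r$ members of $\cS$. Let $\cH_E$, $E\in\cE$, be mutually independent,
where $\cH_E$ is a $p$-cylinder along $E$. Then, using additional
randomness, one can define families $\cD_S\subseteq2^V$, $S\in\cS$, with
the following properties.
\begin{enumerate}
\item[(i)]
$\Pr[C\in\cD_S]\leq\frac{2p}{rb}$ for all $S\in\cS$ and $C\subseteq V$.
\item[(ii)]
Say that $T$ is {\em covered along $E$} if there are $d\in E$ and
$v\in T\cap V_d$ with $E-d\in\cS$ and $T-v\in\cD_{E-d}$. For every
$E\in\cE$ and every typical $T$, the probability that $T$ belongs to
$\cH_E$ and is not covered along $E$ is at most $6\eps p$.
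\end{enumerate}
\end{lemma}

\begin{lemma}
\label{l24}
For every $0<\alpha\leq1$ there is an integer $N$ such that, for every
sufficiently large multiple $m$ of $2N$, there is a separated pair
$(\cL,\cU)$ on a set of $m$ elements which catches all but at most a
fraction $\alpha$ of the subsets and satisfies
$$
\mu(\cL)+\mu(\cU)\leq\frac{4+\alpha}{m}.
$$
\end{lemma}

We prove the lemmas in the order stated.
\vspace{0.2cm}

\noindent
{\bf Proof of Lemma \ref{l21}:}\,
Each of the singletons is disjoint from all other members, and these are
nonempty. Two distinct maximal cliques are incomparable, and so are two
distinct pairs. A maximal clique has at least two vertices, so it
neither contains nor is contained in a non-adjacent pair. Thus the
family is an antichain. A set containing none of the singletons and none
of the non-adjacent pairs is a clique of $H$, possibly empty, and lies
in a maximal clique. Hence the antichain is maximal. \hfill $\Box$
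\vspace{0.2cm}

\noindent
{\bf Proof of Lemma \ref{l22}:}\,
Pikhurko (\cite{Pi}, Theorem 1.1) proved that for all $s>k\geq1$ an
$s$-element set has a family of at most
$\frac{6.239}{k+1}\binom{s}{k}$ subsets of size $k$ such that every
subset of size $k+1$ contains one of them. Take the union of these
families over $1\leq k<s$ and add the empty set. Every nonempty set has
a lower neighbor in the resulting family, whose size is at most
$$
\sum_{k=0}^{s}\frac{6.239}{k+1}\binom{s}{k}\leq\frac{13}{s+1}\,2^s.
$$
(Up to complementation this is an asymmetric covering code \cite{CEK};
this way of obtaining one appears in \cite{GKPW}.)

Split the ground set into parts $X,Y$ of sizes $\lfloor a/2\rfloor$ and
$\lceil a/2\rceil$. Let $\cD\subseteq2^X$ be a family as above, and let
$\cD'\subseteq2^Y$ consist of the complements of the members of such a
family. Both have density at most $26/a$. Put
$$
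\cL=\cD\times(2^Y\setminus\cD'),\qquad
\cU=(2^X\setminus\cD)\times\cD'.
$$
A member of $\cL$ and a member of $\cU$ differ both in $X$ and in $Y$,
so the pair is separated. It catches every member of
$(2^X\setminus\cD)\times(2^Y\setminus\cD')$. \hfill $\Box$
\vspace{0.2cm}

\noindent
{\bf Proof of Lemma \ref{l23}:}\,
We select sets in $R$ small random steps, in the spirit of R\"odl
\cite{Ro}, and use the standard device of equalizing coin flips (see
\cite{MR}). The point is to keep the family of sets that still need to
be covered constant along the blocks that later steps will use.

A {\em tuple} is an ordering $t=(t_1,\ldots,t_R)$ of a member $E$ of
$\cE$. A {\em $k$-pattern} is a sequence $\tau$ of length $R$ whose
$k$-th entry is blank and whose other entries list the elements of a
member of $\cS$. Its {\em completions} are the tuples obtained by
filling in the blank. Thus $t$ is a completion of exactly one
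$k$-pattern if $E-t_k\in\cS$, and of none otherwise. Let $W(\tau)$ be
the union of the blocks whose indices appear in $\tau$ after the blank.

Put $\delta=(1-3\eps)/r$. For $0\leq k\leq R$ let $j_k(t)$ be the number
of indices $1\leq i\leq k$ with $E-t_i\in\cS$, and define
$$
p_k(t)=(1-\delta j_k(t))\frac{p}{R!}.
$$
Since $j_k(t)\leq r$, we have $p_k(t)\geq3\eps p/R!$. For a $k$-pattern
$\tau$ let $\rho(\tau)$ be the product of the numbers $p_{k-1}(t)$ over
all its completions $t$, and put
$$
\theta(\tau)=\frac{2p}{R!\,rb\,\rho(\tau)}.
$$
As $\rho(\tau)\geq(3\eps p/R!)^N$, we have $\theta(\tau)<1$ for large
$b$.

For each tuple $t$ we construct families
$\cA_0(t)\supseteq\cA_1(t)\supseteq\cdots\supseteq\cA_R(t)$ so that
\begin{equation}
\label{e21}
\cA_k(t)\ \mbox{ ignores }\ V_{t_{k+1}}\cup\cdots\cup V_{t_R}.
\end{equation}
All the new random choices below are independent of each other and of
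the cylinders.
\vspace{0.1cm}

\noindent
{\bf Step $0$:}\, For each $E\in\cE$ and each subset of
$V\setminus V_E$ choose a uniformly random ordering of $E$. For an
ordering $t$ of $E$, let $\cA_0(t)$ consist of those $T\in\cH_E$ for
which the ordering chosen for $T\setminus V_E$ is $t$. Then (\ref{e21})
holds for $k=0$.
\vspace{0.1cm}

\noindent
{\bf Step $k$, for $1\leq k\leq R$:}\, Do the following for each
$k$-pattern $\tau$. Call a set {\em eligible} for $\tau$ if it belongs
to $\cA_{k-1}(t)$ for every completion $t$ of $\tau$. For each subset of
$V\setminus W(\tau)$ toss a coin with probability $\theta(\tau)$ of
heads. Let $\cD(\tau)$ consist of the eligible sets $C$ for which the
coin of $C\setminus W(\tau)$ shows heads.

Now let $t$ be a completion of $\tau$, and put
$$
\beta=1-\frac{p_k(t)}{p_{k-1}(t)}=\frac{\delta p}{R!\,p_{k-1}(t)}
\leq\frac{\delta}{3\eps}\leq\eps.
$$
A set $T\in\cA_{k-1}(t)$ is {\em hit} if $T-v\in\cD(\tau)$ for some
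$v\in T\cap V_{t_k}$. Given the earlier steps, this has probability
$h=1-(1-\theta(\tau))^{\nu}$, where $\nu$ is the number of
$v\in T\cap V_{t_k}$ for which $T-v$ is eligible. Let $\xi$ be a uniform
random number in $[0,1]$, one such number being drawn for each pair
$(t,T\setminus W(\tau))$. If $h\geq\beta$, delete $T$ when it is hit and
$\xi\leq\beta/h$. If $h<\beta$, call $T$ {\em unlucky} for $(t,k)$, and
delete it when $\xi\leq\beta$. In both cases the probability of
deletion, given the earlier steps, is exactly $\beta$. Let $\cA_k(t)$
consist of the members of $\cA_{k-1}(t)$ that were not deleted.

For tuples that complete no $k$-pattern put $\cA_k(t)=\cA_{k-1}(t)$; in
this case also $p_k(t)=p_{k-1}(t)$. Eligibility, the coins and the
numbers $\xi$ all disregard $W(\tau)$, so (\ref{e21}) is preserved.
\vspace{0.1cm}

\noindent
{\bf Claim:}\, Let $\tau$ be a $k$-pattern. For each completion $t$ of
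$\tau$ let $\cT_t$ be a family, possibly empty, of sets that agree
outside one block whose index does not appear in $t$. Then the events
$T\in\cA_{k-1}(t)$, over all completions $t$ and all $T\in\cT_t$, are
mutually independent and have probabilities $p_{k-1}(t)$.
\vspace{0.1cm}

\noindent
{\bf Proof of claim:}\, Distinct completions are orderings of distinct
sets $E$, and distinct members of $\cT_t$ differ outside the
corresponding $V_E$. By the assumptions on the cylinders, the
probability that $T\in\cA_0(t)$ for all the pairs $(t,T)$ is therefore
the product of the numbers $p_0(t)$ over these pairs.

Let $1\leq i<k$, and condition on an outcome of the steps before $i$ in
which $T\in\cA_{i-1}(t)$ for all the pairs. If $t$ completes an
$i$-pattern, then the fate of $(t,T)$ in step $i$ is determined by its
own number $\xi$ and by coins of that $i$-pattern attached to sets that
agree with $T$ outside $V_E$. Distinct completions of $\tau$ differ in
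the $k$-th entry, so they give distinct $i$-patterns. Hence distinct
pairs use disjoint sets of random choices, and the conditional
probability that all of them survive is the product of the ratios
$p_i(t)/p_{i-1}(t)$. Multiplying over $i$ shows that the probability of
the intersection of our events is the product of the numbers
$p_{k-1}(t)$. The same applies to every subcollection of the pairs.\hfill $\Box$
\vspace{0.1cm}

Let $\cD_S$ be the union of the families $\cD(\tau)$ over the $R!$
patterns that list $S$. By the claim, a fixed set $C$ is eligible for
$\tau$ with probability $\rho(\tau)$. Thus
$\Pr[C\in\cD(\tau)]=\rho(\tau)\theta(\tau)=\frac{2p}{R!\,rb}$, and (i)
follows.

For (ii) fix $E\in\cE$ and a typical $T$. If $T\in\cH_E$ is not covered
along $E$, then for some ordering $t$ of $E$ either $T\in\cA_R(t)$, or
$T$ is unlucky for some $(t,k)$. By the deletion rule, the first
alternative has probability at most
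$$
\sum_t p_R(t)\leq\big(1-(1-3\eps)(1-2\eps)\big)p\leq5\eps p.
$$
To bound the second, let $t$ be a completion of a $k$-pattern $\tau$.
Let $\nu'$ be the number of $v\in T\cap V_{t_k}$ such that
$T-v\in\cA_{k-1}(t')$ for all completions $t'\neq t$ of $\tau$. If
$T\in\cA_{k-1}(t)$, then by (\ref{e21}) all these sets $T-v$ also lie in
$\cA_{k-1}(t)$, and so $\nu=\nu'$. The index $t_k$ does not appear in
any of the tuples $t'$. By the claim, $\nu'$ is thus binomial with
parameters $|T\cap V_{t_k}|\geq(1-\eps)b/2$ and $\rho(\tau)/p_{k-1}(t)$.
The second parameter is bounded below independently of $b$, so by
Chebyshev's inequality, with probability $1-O(1/b)$,
$$
\nu'\theta(\tau)\geq(1-2\eps)\,\frac b2\,
\frac{\rho(\tau)}{p_{k-1}(t)}\,\theta(\tau)
=\frac{1-2\eps}{1-3\eps}\,\beta
\geq\frac{\beta}{1-\eps}\geq\frac{\beta}{1-\beta}.
$$
When this holds and $T\in\cA_{k-1}(t)$, we get
$h\geq1-e^{-\beta/(1-\beta)}\geq\beta$, and $T$ is not unlucky. There
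are at most $R\cdot R!$ pairs $(t,k)$ to consider, so for large $b$ the
second alternative has probability at most $\eps p$. This proves (ii).
\hfill $\Box$
\vspace{0.2cm}

\noindent
{\bf Proof of Lemma \ref{l24}:}\,
Put $\eps=\alpha^2/200$. Choose an integer $\ell$ with
$2^{1-\ell}\leq\eps$, put $G=2^\ell-2$, and choose a prime
$q\geq8\eps^{-3}$. Let $R$ be an integer such that
$r=R/((1-\eps)G)$ is at least $2\eps^{-3}$, and let
$N\geq2q^2R^2/\eps$ be a multiple of $G$. Write $m=Nb$, where $b$ is
large and even, and split a set $V$ of size $m$ into blocks
$V_1,\ldots,V_N$ of size $b$. For $T\subseteq V$ let
$\pi(T)\in\F_2^N$ be the vector of parities of the numbers
$|T\cap V_d|$. Write $e_d$ for the $d$-th unit vector of $\F_2^N$, and
$e_E=\sum_{d\in E}e_d$.

Fix a nonzero $w\in\F_2^\ell$. Let $\gamma:\F_2^N\to\F_2^\ell$ be a
linear map such that each vector other than $0$ and $w$ occurs exactly
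$N/G$ times among the $\gamma(e_d)$. This map is onto, so the sets
$X=\gamma^{-1}(0)$ and $X'=\gamma^{-1}(w)$ have $2^{N-\ell}$ elements
each. The Hamming distance between them is at least $2$. For every
$y\notin X\cup X'$ there are exactly $N/G$ indices $d$ with
$y+e_d\in X$, and equally many with $y+e_d\in X'$.

We will construct a random family $\cL\subseteq\pi^{-1}(X)$ whose
expected density is at most $2/m$, such that the expected fraction of
sets with no lower neighbor in $\cL$ is at most $12\eps$.

Include each vector of $\F_2^N$ in a set $K$ independently with
probability $(1-\eps)q/\binom NR$. An $R$-set $E\subseteq[N]$ is an
{\em option} for $y\in\F_2^N$ if $y+e_E\in K$ and the number of
$d\in E$ with $y+e_d\in X$ lies between $(1-2\eps)r$ and $r$. Call $y$
{\em good} if its options are pairwise disjoint and their number lies
between $(1-2\eps)q$ and $q$.

Fix $y\notin X\cup X'$. For a uniformly random $R$-set $E$, the number
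of $d\in E$ with $y+e_d\in X$ is hypergeometric, with mean $(1-\eps)r$
and variance at most $r$. By Chebyshev's inequality it lies in the
required range for all but a fraction $1/(\eps^2r)\leq\eps/2$ of the
sets $E$. The number of options for $y$ is therefore binomial with mean
between $(1-3\eps/2)q$ and $(1-\eps)q$, and it falls outside its
required range with probability at most $4/(\eps^2q)\leq\eps/2$. The
expected number of intersecting pairs of options is at most
$q^2R^2/N\leq\eps/2$. Hence $y$ is good with probability at least
$1-\eps$.

Now condition on $K$. For each good $y$ we divide the subsets of $V$
among its options $E_1,\ldots,E_s$ by means of a Hamming code, as is
done in hat guessing games (see \cite{LS}). Put
$V^*=V\setminus(V_{E_1}\cup\cdots\cup V_{E_s})$. Choose uniformly random
functions $\phi_0:2^{V^*}\to\F_q^2$ and $\phi_i:2^{V_{E_i}}\to\F_q$ for
$1\leq i\leq s$, independently of each other and independently for
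different $y$. Define
$$
\sigma(T)=\phi_0(T\cap V^*)+
\sum_{i=1}^s\phi_i(T\cap V_{E_i})\cdot(1,i),
$$
and let $\cH_{y,E_i}$ consist of the sets $T$ for which $\sigma(T)$
lies on the line spanned by $(1,i)$. Since $s\leq q$, these lines are
distinct.

The family $\cH_{y,E_i}$ ignores $V_{E_i}$. For distinct sets that agree
outside a block $V_d$ with $d\notin E_i$, all terms of $\sigma$ but one
coincide. The remaining term is evaluated at distinct arguments, so its
values are independent and uniform modulo the line spanned by $(1,i)$.
Thus $\cH_{y,E_i}$ is a $(1/q)$-cylinder along $E_i$. Moreover,
$\sigma(T)$ is uniform in $\F_q^2$, and the $s$ lines cover at least
$s(q-1)$ points. So a fixed $T$ lies in none of the $s$ cylinders with
probability at most $1-(1-2\eps)(1-1/q)\leq3\eps$.

For each $z\in K$ let $\cS_z$ consist of the $(R-1)$-sets $S$ with
$z+e_S\in X$. Let $\cE_z$ consist of the $R$-sets $E$ such that $z+e_E$
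is good and $E$ is an option for it. For $d\in E$ we have
$z+e_{E-d}=(z+e_E)+e_d$, so each $E\in\cE_z$ contains between
$(1-2\eps)r$ and $r$ members of $\cS_z$. The cylinders
$\cH_{z+e_E,E}$, $E\in\cE_z$, come from distinct good vectors and are
therefore independent. Apply Lemma \ref{l23} to them with $p=1/q$,
obtaining families $\cD_{z,S}$, and put
$$
\cL=\bigcup_{z\in K}\ \bigcup_{S\in\cS_z}
\{C\in\cD_{z,S}:\ \pi(C)=z+e_S\}\subseteq\pi^{-1}(X).
$$

The expected number of pairs $(z,S)$ in this union is
$$
2^{N-\ell}\binom{N}{R-1}\frac{(1-\eps)q}{\binom NR}
=2^{N-\ell}\,\frac{(1-\eps)qR}{N-R+1}\leq\frac{2^Nqr}{N},
$$
as $R\leq2^\ell r$ and $N-R+1\geq(1-\eps)N$. By Lemma \ref{l23}(i), each
pair contributes at most $2^{-N}\cdot\frac{2}{qrb}$ to the expectation
of $\mu(\cL)$ given $K$. Hence the expected density of $\cL$ is at most
$2/(Nb)=2/m$.

Next let $T$ be typical, and suppose that $y=\pi(T)$ is good. Let $E$ be
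an option for $y$ and put $z=y+e_E$. If $v\in T\cap V_d$ with $d\in E$,
then $\pi(T-v)=z+e_{E-d}$. So if $T$ is covered along $E$ by the
families $\cD_{z,S}$, it has a lower neighbor in $\cL$. By Lemma
\ref{l23}(ii), the probability, given $K$, that $T$ has no such neighbor
is at most $3\eps+s\cdot6\eps/q\leq9\eps$. At most a fraction $\eps$ of
all sets $T$ are not typical, since $b$ is large, and at most a fraction
$\eps$ have $\pi(T)\in X\cup X'$. Any other $\pi(T)$ fails to be good
with probability at most $\eps$. This gives the promised bound $12\eps$.

Repeat the construction with $X'$ in place of $X$, and let $\cU$ consist
of the complements in $V$ of the sets obtained. Since $b$ is even,
complementation preserves $\pi$. Thus $\cU\subseteq\pi^{-1}(X')$, and
$(\cL,\cU)$ is always separated. The expectation of
$\mu(\cL)+\mu(\cU)$ is at most $4/m$, and the expected fraction of sets
that are not caught is at most $24\eps$. By Markov's inequality, the
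probability that one of the two bounds in the lemma fails is at most
$\frac{4}{4+\alpha}+\frac{24\eps}{\alpha}
\leq1-\frac{\alpha}{5}+\frac{24\alpha}{200}<1$. \hfill $\Box$

\section{Completing the proofs}

The following deterministic statement converts separated pairs into
minimal cutsets.

\begin{prop}
\label{p31}
Let $[n]$ be the disjoint union of $W$ and $X$, where $|X|=x\geq4$.
Suppose that some separated pair $(\cL,\cU)$ on $W$ catches all but at
most a fraction $\eta$ of the subsets of $W$. Then
$$
c(n)\geq\big(1-\eta-(2x+2)2^{-x}\big)2^n.
$$
\end{prop}

\noindent
{\bf Proof:}\, With $T$ ranging over subsets of $W$ and $A$ over subsets
of $X$, put
\begin{align*}
\cL'&=\{(T,A):\ A=\emptyset,\mbox{ or }T\in\cL\mbox{ and }|A|\leq x-2\},\\
\cU'&=\{(T,A):\ A=X,\mbox{ or }T\in\cU\mbox{ and }|A|\geq2\}.
\end{align*}
Let $(T,A)\in\cL'$ and $(T',A')\in\cU'$. If $A=\emptyset$ or $A'=X$,
then $A$ and $A'$ differ in at least two elements, and otherwise $T$ and
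$T'$ do. So $(\cL',\cU')$ is separated. Every maximal chain starts in
$\cL'$ and ends in $\cU'$, and it cannot step directly from one to the
other. Hence the complement of $\cL'\cup\cU'$ is a cutset.

Suppose that $T$ is caught by $(\cL,\cU)$ and that $2\leq|A|\leq x-2$.
From $(T,A)$ go down by first passing to a lower neighbor of $T$ in
$\cL$, then deleting the elements of $A$, and then deleting the
remaining elements. All sets visited after $(T,A)$ lie in $\cL'$.
Symmetrically, we can go up from $(T,A)$ to $[n]$ through members of
$\cU'$. Thus $(T,A)$ is an essential member of the cutset, and counting
these pairs gives the bound. \hfill $\Box$
\vspace{0.2cm}

\noindent
{\bf Proof of Theorem \ref{t11}:}\,
For the lower bound, we catch most of the sets missed by Lemma \ref{l24}
with the less economical pairs of Lemma \ref{l22}, placed on a small
part of the ground set. Covering codes are completed in a similar way in
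\cite{CEK,KSV,Pi}; here we must also keep the pair separated.

Fix $0<\alpha<1/16$, let $N$ be given by Lemma \ref{l24}, and let $n$ be
large. Put $a=\lceil\sqrt\alpha\,n\rceil$, and let $m$ be the largest
multiple of $2N$ not exceeding $n-2a-\sqrt n$. Split $[n]$ into parts
$W_1,W_2,W_3,X$ of sizes $m,a,a$ and $x\geq\sqrt n$. Take a pair
$(\cL_1,\cU_1)$ on $W_1$ from Lemma \ref{l24}, and pairs
$(\cL_i,\cU_i)$ on $W_i$, $i=2,3$, from Lemma \ref{l22}. Let $\cG_i$ be
the family caught by $(\cL_i,\cU_i)$; it is disjoint from
$\cL_i\cup\cU_i$. Put
$\cB_1=2^{W_1}\setminus(\cG_1\cup\cL_1\cup\cU_1)$ and
$\cB_2=2^{W_2}\setminus\cG_2$, and define
\begin{align*}
\cL&=(\cL_1\times\cG_2\times2^{W_3})\cup(\cB_1\times\cL_2\times\cG_3)
\cup(\cG_1\times\cB_2\times\cL_3),\\
\cU&=(\cU_1\times\cG_2\times2^{W_3})\cup(\cB_1\times\cU_2\times\cG_3)
\cup(\cG_1\times\cB_2\times\cU_3).
\end{align*}
Consider a member of the $i$-th product in $\cL$ and a member of the
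$j$-th product in $\cU$. If $i=j$, they differ in at least two elements
of $W_i$. If $\{i,j\}$ is $\{1,2\}$ or $\{1,3\}$, they differ both in
$W_1$ and in $W_2$. If $\{i,j\}=\{2,3\}$, they differ both in $W_1$ and
in $W_3$. So $(\cL,\cU)$ is separated. It catches all members of
$$
(\cG_1\times\cG_2\times2^{W_3})\cup(\cB_1\times\cG_2\times\cG_3)
\cup(\cG_1\times\cB_2\times\cG_3).
$$
Classifying the other sets by whether their first component lies in
$\cL_1\cup\cU_1$, in $\cB_1$ or in $\cG_1$, we see that their density is
at most
$$
\frac{4+\alpha}{m}+\alpha\cdot\frac{104}{a}+\Big(\frac{52}{a}\Big)^2
=\Big(\frac{4+\alpha}{1-2\sqrt\alpha}+104\sqrt\alpha+o(1)\Big)\frac1n.
$$
Since $\alpha$ can be taken arbitrarily small, Proposition \ref{p31}
gives $c(n)\geq2^n-(4+o(1))2^n/n$.

For the upper bound, let $\cC$ be a minimal cutset with more than one
member, so that $\emptyset,[n]\notin\cC$, and put $M=2^n-|\cC|$. For
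each member of $\cC$ choose a maximal chain meeting $\cC$ only there.
Let $\cL$ be the family of sets lying immediately below the members of
$\cC$ in their chains, and let $\cU$ be the family of those lying
immediately above. Both are disjoint from $\cC$. They are also disjoint
from each other, since at a common member we could join the bottom of
one chain to the top of another and avoid $\cC$. Consequently
$$
2|\cC|\leq\sum_{A\in\cL}(n-|A|)+\sum_{A\in\cU}|A|
\leq\sum_{A\notin\cC}\max(|A|,n-|A|).
$$
By the Chernoff bound, at most $2e^{-2n^{1/3}}2^n$ sets $A$ satisfy
$\big||A|-n/2\big|>n^{2/3}$. Hence
$2(2^n-M)\leq(n/2+n^{2/3})M+o(2^n)$, and so $M\geq(4-o(1))2^n/n$.
\hfill $\Box$
\vspace{0.2cm}

We turn to fibres. Let $n\geq10$, let $P_0,P_1,P_2,P_3$ be disjoint
two-element subsets of $[n]$, and put $P=P_0\cup P_1\cup P_2\cup P_3$
and $Y=[n]\setminus P$. A {\em cross pair} is a two-element set that
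meets two of $P_1,P_2,P_3$. Let $\cF$ consist of all $Z\subseteq[n]$
with at least one of the following properties.
\begin{enumerate}
\item[(a)]
$|Z\cap Y|\geq2$.
\item[(b)]
$Z\subseteq P$, and $Z$ is comparable with one of $P_1,P_2,P_3$.
\item[(c)]
$Z$ is comparable with $P_0$, and is not the union of $P_0$ and a cross
pair.
\item[(d)]
$Z$ meets $Y$ and contains a cross pair.
\end{enumerate}

\begin{prop}
\label{p32}
The family $\cF$ is a fibre, and every set $Z$ with $|Z\cap Y|\geq2$ is
an essential member of it.
\end{prop}

\noindent
{\bf Proof:}\, Suppose that a maximal antichain $\cA$ avoids $\cF$.
Every set is comparable with some member of $\cA$. By (c), a member
comparable with $P_0$ has the form $A_0=P_0\cup\{u_1,u_2\}$, where
without loss of generality $u_1\in P_1$ and $u_2\in P_2$. By (b),
members $A_1,A_2$ comparable with $P_1,P_2$ meet $Y$. Therefore
$A_1\supseteq P_1\cup\{i\}$ and $A_2\supseteq P_2\cup\{j\}$ for some
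$i,j\in Y$. Put $B=\{i,j\}$ if $i\neq j$, and $B=\{i,u_1,u_2\}$ if
$i=j$. Every set containing $B$ lies in $\cF$, by (a) or (d). Every
proper subset of $B$ is properly contained in one of $A_0,A_1,A_2$, and
so does not lie in $\cA$. Thus no member of $\cA$ is comparable with
$B$, a contradiction. Hence $\cF$ is a fibre.

Now let $i,j$ be distinct elements of $Z\cap Y$. By renumbering
$P_1,P_2,P_3$ we may assume that $P_1$ and $P_2$ either both meet $Z$ or
both miss it. Choose $u_1\in P_1$ and $u_2\in P_2$, taking them from $Z$
in the first case. Put
$$
K_0=P_0\cup\{u_1,u_2\},\quad K_1=P_1\cup\{i\},\quad
K_2=P_2\cup\{j\},\quad K_3=P_3\cup\{i\}.
$$
None of these four sets lies in $\cF$. Let $H$ be the graph on $Z\cup P$
formed by the complete graphs on $Z,K_1,K_2,K_3$ and, unless
$P_0\subseteq Z$, the complete graph on $K_0$. It has no isolated
vertices. We show that the maximal antichain given by Lemma \ref{l21}
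meets $\cF$ only in $Z$.

The singletons outside $Z\cup P$ are subsets of $Y$ and do not lie in
$\cF$. The two-element members of $\cF$ are $P_0,P_1,P_2,P_3$ and the
pairs inside $Y$. All of these that lie in $Z\cup P$ are edges of $H$,
so no non-adjacent pair belongs to $\cF$.

Each vertex outside $Z$ has at most one neighbor in $Y$, so $Z$ is a
maximal clique. Any other maximal clique $K$ contains a vertex
$v\notin Z$. If $v$ lies in only one of the complete graphs forming $H$,
then $K$ is one of $K_0,\ldots,K_3$. Otherwise $P_0\not\subseteq Z$ and
$v\in\{u_1,u_2\}$, so that $P_1$ and $P_2$ miss $Z$. Suppose that
$v=u_1$; the other case is the same with $K_2$ and $j$ in place of $K_1$
and $i$. Then $K\subseteq K_0\cup K_1$. The element of $P_1-u_1$ has no
neighbor outside $K_1$, and $u_2$ is not adjacent to $i$ because
$i\neq j$. Hence the only possible edge between $K_1-u_1$ and $K_0-u_1$
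joins $i$ to an element $u$ of $P_0\cap Z$, and there is at most one
such $u$. So $K$ is $K_0$, $K_1$ or $\{u_1,i,u\}$, and the last set also
has none of the properties (a)--(d). \hfill $\Box$
\vspace{0.2cm}

\noindent
{\bf Proof of Theorem \ref{t12}:}\,
Exactly $2^8(n-7)$ sets have at most one element in $Y$, so the lower
bound follows from Proposition \ref{p32}.

For the upper bound, consider any minimal fibre, and let $M$ be the
number of sets it omits. For each member $Z$ choose a family $\cB_Z$ of
omitted sets such that $\cB_Z\cup\{Z\}$ is a maximal antichain. We claim
that the same family $\cB$ is chosen for at most two members. Indeed, by
maximality, any two members with the same $\cB$ are comparable, so three
of them would form a chain $Z_1\subsetneq Z_2\subsetneq Z_3$. The set
$Z_1\cup(Z_3\setminus Z_2)$ lies between $Z_1$ and $Z_3$, and is
therefore incomparable with every member of $\cB$. It is also
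incomparable with $Z_2$, contradicting the maximality of
$\cB\cup\{Z_2\}$. It follows that $2^n-M\leq2^{M+1}$, and hence
$M\geq n-1$. \hfill $\Box$

\section{Concluding remarks and open problems}

A largest minimal cutset and a largest minimal fibre of $2^{[n]}$ both
contain almost all sets, but the numbers they omit are very different:
$(4+o(1))2^n/n$ for the former and $\Theta(n)$ for the latter.

The order of magnitude in Theorem \ref{t11} is much easier to obtain
than the constant. Lemma \ref{l22} and Proposition \ref{p31} alone give
$2^n-c(n)\leq(52+o(1))2^n/n$. The proof of the sharp bound needs blocks
that are very large compared with their number, and so the $o(1)$ term
it yields tends to zero extremely slowly. It would be interesting to
find the true rate of convergence.

For fibres the constant remains open. By Theorem \ref{t12} the ratio
$(2^n-f(n))/n$ lies between $1-o(1)$ and $256$. The upper bound can be
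lowered by noting that $\cF$ has further essential members, but we do
not know whether the ratio converges. Is there a constant $\kappa$ such
that
$$
f(n)=2^n-(\kappa+o(1))n,
$$
and if so, what is its value?

\end{document}
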